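\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\coef}{\operatorname{coef}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[Singular polynomials in positive characteristic]{Singular polynomials for the symmetric groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial is singular for $S_N$ if every Dunkl operator annihilates it. Dunkl classified these polynomials in characteristic zero. We extend the classification to fields of characteristic $p>N$. His list remains complete among polynomials whose exponents are less than $p/N$, and this bound cannot be raised to $p/(N-1)+1$. The proof is short and includes characteristic zero. Without a bound on the exponents, every isotype occurs when the parameter lies in $\mathbb{F}_p$. For the hook isotypes $(N-k,1^k)$ we find all singular polynomials, in every degree and for every parameter, and compute their Hilbert series. Their rank over the symmetric polynomials in $x_1^p,\ldots,x_N^p$ is an explicit sum of products of two binomial coefficients. The case $k=1$ of the rank formula is due to Varchenko and Vologodsky. The other isotypes are not classified when the exponents are large.
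\end{abstract}
\maketitle

\section{Introduction}

Let $\K$ be a field and $\kappa\in\K$. The Dunkl operators of the symmetric group $S_N$ act on $\mathcal{P}=\K[x_1,\ldots,x_N]$ by
\[
\D_if=\partial_if+\kappa\sum_{j\neq i}\frac{f-(i,j)f}{x_i-x_j},\qquad 1\leq i\leq N,
\]
and $f$ is called \emph{singular} if all $\D_if$ vanish. The simplest examples come from $\delta(x)=\prod_{i<j}(x_i-x_j)$: an odd power $\delta^\nu$ is singular exactly when $\nu+2\kappa=0$. Over $\mathbb{Q}$ this equation selects the negative half-integers $\kappa$ and gives one polynomial for each. Over $\mathbb{F}_p$, with $p$ odd, it has infinitely many solutions $\nu$ for every $\kappa$. What are the other singular polynomials in characteristic $p$?

In characteristic zero the answer is complete. Dunkl, de Jeu and Opdam \cite{DJO} found the parameters for which nonconstant singular polynomials exist. Dunkl constructed an irreducible $S_N$-module of them for each way of writing $\kappa=-m_0/n_0$ with $m_0\geq1$, $2\leq n_0\leq N$ and $n_0\nmid m_0$ \cite{D1}, and then proved that there are no others \cite{D2}.

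In characteristic $p$ particular singular polynomials have been used to describe irreducible modules of the rational Cherednik algebra, for instance when $p\mid N$ \cite{DS}, when $p\mid N-1$ \cite{CK}, and when $N=3$ \cite{BB}. The problem is also that of solving the Knizhnik--Zamolodchikov (KZ) equations modulo $p$. Schechtman and Varchenko \cite{SV} constructed polynomial solutions, and Etingof and Varchenko \cite{EV} computed the eigenvalues of the $p$-curvature. The work closest to ours is that of Varchenko and Vologodsky \cite{VV}. They treated the isotype $(N-1,1)$ on the complement of the diagonals $x_i=x_j$, and showed that the solutions of \cite{SV}, when there are any, generate all solutions.

We prove two classification theorems for $p>N$. The first concerns all isotypes. It says that Dunkl's description holds without change for polynomials of degree at most $E$ in each variable, provided that $EN<p$. The second has no restriction on the degree and concerns the isotypes $(N-k,1^k)$. If $\kappa=-M$ with $1\leq M<p$, and $a=\lfloor NM/p\rfloor$, $b=N-1-a$, then it identifies the singular polynomials of this isotype with explicit spaces of polynomials in two auxiliary sets of variables. In particular their multiplicity space has rank
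\begin{equation}\label{rank}
\sum_{\substack{r,s\geq0\\ r-s=a-k}}\binom{a-s}{r}\binom{b-r}{s}
\end{equation}
over $\K[x_1^p,\ldots,x_N^p]^{S_N}$. Here $\binom{n}{0}=1$ for every integer $n$, and $\binom{n}{r}=0$ if $r>\max(n,0)$. Exterior products of the Schechtman--Varchenko solutions for $k=1$ account only for the term $s=0$.

Section 2 attaches a standard tableau to each irreducible module of singular polynomials. Section 3 proves the first theorem. The use of Murphy elements and nonsymmetric Jack polynomials there follows \cite{D2}, but the analysis of poles in that paper is replaced by a reduction in the number of variables and one evaluation at $(1,\ldots,1)$. Section 4 deals with $\kappa\notin\mathbb{F}_p$ and constructs a basis in which the KZ equations for $(N-1,1)$ take a simple form. Section 5 proves the second theorem. Section 6 discusses the sharpness of the first theorem and what is left open.

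Throughout, $N\geq2$ and $\K$ has characteristic $0$ or $p>N$. An inequality of the form $c<p$ is understood to hold in characteristic zero. The group algebra $\K S_N$ is split semisimple, with irreducible modules $S^\tau$ labeled by the partitions $\tau$ of $N$. A module isomorphic to $S^\tau$ has \emph{isotype} $\tau$. The \emph{content} of the node in row $i$ and column $j$ is $j-i$. We write $\coef(f,\beta)$ for the coefficient of $x^\beta$ in $f$, and $\mathcal{P}^{\leq E}$ for the polynomials of degree at most $E$ in each variable.

\begin{definition}\label{pair}
An \emph{admissible pair} is a pair of integers $(m_0,n_0)$ with $m_0\geq1$, $2\leq n_0\leq N$ and $n_0\nmid m_0$. Write $m_0/n_0=m/n$ in lowest terms. Let $\tau(m_0,n_0)$ be the partition of $N$ of the form
\[
\tau=\bigl(n_0-1,(n-1)^{l-2},\tau_l\bigr),\qquad l\geq2,\quad 1\leq\tau_l\leq n-1.
\]
Let $\lambda(m_0,n_0)$ be the partition with $\tau_i$ parts equal to $m_0+(i-2)m$ for $2\leq i\leq l$, followed by $\tau_1$ zeros.
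\end{definition}

We use the existence theorem of \cite{D1}: for each admissible pair there is a module of singular polynomials of isotype $\tau(m_0,n_0)$ over $\mathbb{Q}$, with $\kappa=-m_0/n_0$. The classification in \cite{D2} is not assumed.

\section{Leading coefficients}

In this section $\kappa\neq0$, and $Y$ is an irreducible module of singular polynomials of isotype $\tau$. Let $S_{N-1}$ be the stabilizer of $1$. As an $S_{N-1}$-module, $Y$ has one irreducible summand for each removable node of $\tau$. The Murphy element $\sum_{j>1}(1,j)$ acts on this summand by the content of the node \cite{Mu}. Two such contents differ by a nonzero integer of absolute value less than $N$, so they are distinct in $\K$.

\begin{lemma}\label{restrict}
Let $e$ be the largest exponent occurring in $Y$, and let $f'$ denote the coefficient of $x_1^e$ in $f\in Y$. The map $f\mapsto f'$ is nonzero on exactly one of these summands. Its image is an irreducible $S_{N-1}$-module of singular polynomials in $x_2,\ldots,x_N$. The content $\eta$ of the corresponding node satisfies $e+\kappa(N-1-\eta)=0$.
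\end{lemma}

\begin{proof}
The map is nonzero and commutes with $S_{N-1}$. For $i>1$ the polynomial $(f-(1,i)f)/(x_i-x_1)$ has degree less than $e$ in $x_1$. Taking the coefficient of $x_1^e$ in $\D_if=0$ therefore shows that $f'$ is singular. The same coefficient in $x_1\D_1f=0$ gives
\[
ef'+\kappa\sum_{j>1}\bigl(f-(1,j)f\bigr)'=0.
\]
On the summand with content $\eta$ this reads $(e+\kappa(N-1-\eta))f'=0$. The scalar vanishes for at most one $\eta$.
\end{proof}

Repeated application gives modules $Y=Y_N,Y_{N-1},\ldots,Y_1$, where $Y_i$ consists of singular polynomials in the last $i$ variables. Their isotypes define a standard tableau $T$ of shape $\tau$. Let $\eta_i$ be the content of the node containing $i$, and let $e_i$ be the largest exponent in $Y_i$. Then
\begin{equation}\label{exps}
0\leq e_1\leq\cdots\leq e_N,\qquad e_i+\kappa(i-1-\eta_i)=0\ \text{ in }\K.
\end{equation}
Put $\lambda=(e_N,\ldots,e_1)$. Let $f_T\in Y$ be the seminormal basis vector, the vector which lies in the chosen summand at every step. It is unique up to a scalar, and
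\begin{equation}\label{murphy}
\sum_{j>i}(i,j)f_T=\eta_{N+1-i}f_T,\qquad \coef(f_T,\lambda)\neq0.
\end{equation}

\begin{lemma}\label{rows}
Suppose $\tau\neq(N)$ and $Y\subset\mathcal{P}^{\leq E}$, with $EN<p$. Then $T$ is the tableau filled row by row. Put $n_0=\tau_1+1$ and $m_0=e_{n_0}$. Then $m_0\geq1$ and $n_0\kappa+m_0=0$. The exponents $e_i$ vanish on the first row, are constant on each row, and increase by $m_0(\tau_j+1)/n_0$ from row $j$ to row $j+1$.
\end{lemma}

\begin{proof}
For the moment let $n_0$ be the least entry of $T$ outside the first row, and let $m_0=e_{n_0}$. Since $E<p$, equation \eqref{exps} gives $e_i=0$ for $i<n_0$. Also $\eta_{n_0}=-1$, so $n_0\kappa+m_0=0$ and hence $m_0\geq1$.

For $n_0\leq i<N$ put $u=e_{i+1}-e_i\geq0$ and $v=1+\eta_i-\eta_{i+1}$. Then $u+\kappa v=0$, so the integer $un_0-m_0v$ vanishes in $\K$. As $|v|\leq N$, its absolute value is at most $N(u+m_0)\leq NE<p$. Thus $un_0=m_0v$ in $\mathbb{Z}$, and $v\geq0$.

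If $i+1$ were in an earlier row than $i$, it would be in a later column, and $v$ would be negative. So $T$ is filled row by row and $n_0=\tau_1+1$. Finally $v=0$ within a row, and $v=\tau_j+1$ at the end of row $j$.
\end{proof}

\section{The case of small exponents}

We need some facts about nonsymmetric Jack polynomials, in the conventions of \cite[Sections 1 and 3]{D2}. Put $\U_i=\D_ix_i-\kappa\sum_{j<i}(i,j)$. The product rule gives
\begin{equation}\label{U}
\U_if=x_i\D_if+f+\kappa\sum_{j>i}(i,j)f.
\end{equation}
For a composition $\beta$ with $N$ parts let
\[
\rk(\beta,i)=\#\{j:\beta_j>\beta_i\}+\#\{j\leq i:\beta_j=\beta_i\},\qquad
\xi_i(\beta)=(N-\rk(\beta,i))\kappa+\beta_i+1.
\]
When $\kappa$ is an indeterminate over $\mathbb{Q}$, the monic Jack polynomial $\zeta_\beta$ satisfies $\U_i\zeta_\beta=\xi_i(\beta)\zeta_\beta$.

Let $\lambda=(g^n,0^{N-n})$, and let $C$ be the set of compositions $\beta\neq\lambda$ with $|\beta|=gn$ and all $\beta_i\leq g$. By triangularity the $\zeta_\beta$ with $\beta\in C$ span the same space as the $x^\beta$ with $\beta\in C$, and this space contains $\zeta_\lambda-x^\lambda$. Sahi's evaluation formula \cite{Sa} specializes to
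\begin{equation}\label{eval}
\zeta_\lambda(1,\ldots,1)=\prod_{i=1}^n\prod_{j=1}^g\frac{(N-i+1)\kappa+j}{i\kappa+j}.
\end{equation}

\begin{lemma}\label{twopart}
Let $m,n\geq1$ be coprime, and let $d\geq2$, $g=dm$, $N=dn+n-1$. Suppose $gN<p$ and $n\kappa+m=0$ in $\K$. Let $f\in\mathcal{P}^{\leq g}$ be homogeneous of degree $gn$, with $\coef(f,\lambda)=1$ and $\U_if=\xi_i(\lambda)f$ for all $i$. Then $f(1,\ldots,1)\neq0$.
\end{lemma}

\begin{proof}
We first show that no $\beta\in C$ has the same eigenvalues as $\lambda$ in $\K$. Apart from the estimate, this step is taken from \cite[Section 4]{D2}. Equality of eigenvalues means
\[
n(\lambda_i-\beta_i)=m(\rk(\beta,i)-i),\qquad 1\leq i\leq N.
\]
The two sides differ by at most $m(dn+N-1)\leq gN<p$, so these equations hold in $\mathbb{Z}$. Thus $m$ divides every $\beta_i$, and $\rk(\beta,n+1)=n+1-n\beta_{n+1}/m$. It follows that $\beta_{n+1}$ is $0$ or $m$. If it is $0$, then the rank $n+1$ forces $\beta_j=0$ for all $j>n$, and so $\beta=\lambda$. If it is $m$, then the rank $1$ forces $\beta_j=0$ for $j\leq n$ and $\beta_j\leq m$ for $j>n$. Then $|\beta|\leq m(dn-1)<gn$. Neither case is possible.

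For each $\beta\in C$ choose $i=i(\beta)$ with $\xi_i(\beta)\neq\xi_i(\lambda)$ in $\K$, and form
\[
\prod_{\beta\in C}\frac{\U_{i(\beta)}-\xi_{i(\beta)}(\beta)}{\xi_{i(\beta)}(\lambda)-\xi_{i(\beta)}(\beta)}.
\]
For indeterminate $\kappa$ this operator sends $x^\lambda$ to $\zeta_\lambda$ and kills $x^\beta$ for $\beta\in C$. Its matrix entries are quotients of integer polynomials whose denominators stay nonzero in $\K$. It can therefore be specialized to $\K$, where it fixes $f$. Hence $f$ is the specialization of $\zeta_\lambda$.

For $1\leq u\leq N$ and $1\leq j\leq g$, the factor $u\kappa+j$ vanishes in $\K$ exactly when $um=jn$, because both integers lie between $1$ and $gN$. In \eqref{eval} the only such factor in the numerator is $dn\kappa+dm$, and the only one in the denominator is $n\kappa+m$. Their quotient is $d$, which is nonzero in $\K$.
\end{proof}

\begin{theorem}\label{small}
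Suppose $E\geq1$ and $EN<p$, and let $\kappa\in\K$. The space of singular polynomials in $\mathcal{P}^{\leq E}$ is the direct sum of the constants and one irreducible module for each admissible pair with
\[
n_0\kappa+m_0=0\ \text{ in }\K,\qquad \lambda(m_0,n_0)_1\leq E.
\]
This module has isotype $\tau(m_0,n_0)$ and is homogeneous of degree $|\lambda(m_0,n_0)|$. In characteristic $p$ it is the reduction of the corresponding module over $\mathbb{Q}$. No isotype occurs twice.
\end{theorem}

\begin{proof}
If $\kappa=0$, or if $f$ is symmetric, then $\D_if=\partial_if$, and a singular $f\in\mathcal{P}^{\leq E}$ is constant. There are no pairs for $\kappa=0$, since $1\leq m_0\leq E<p$. So let $\kappa\neq0$, and let $Y\subset\mathcal{P}^{\leq E}$ be a module of singular polynomials of isotype $\tau\neq(N)$.

By Lemma \ref{rows}, $T$ and $\lambda$ depend only on $\tau$ and $\kappa$. Fix the seminormal vector $v_T\in S^\tau$. By \eqref{murphy}, the linear functional $\sigma\mapsto\coef(\sigma v_T,\lambda)$ is nonzero on every nonzero homomorphism $\sigma$ from $S^\tau$ to the singular polynomials in $\mathcal{P}^{\leq E}$. Thus $\tau$ occurs only once. The space of singular polynomials is graded, so $Y$ is homogeneous, of degree $|\lambda|$.

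Write $m_0=dm$ and $n_0=dn$ with $m,n$ coprime. Lemma \ref{rows} shows that $n$ divides $\tau_j+1$ for every row but the last. Suppose $\tau_2\geq n$. Then $d\geq2$, and $Y_{dn+n-1}$ has isotype $(dn-1,n)$ and exponent sequence $(m_0^n,0^{dn-1})$. By \eqref{exps}, \eqref{murphy} and \eqref{U}, a multiple of its seminormal vector satisfies the hypotheses of Lemma \ref{twopart}. Evaluation at $(1,\ldots,1)$ is then a nonzero invariant functional on a nontrivial irreducible module, which is impossible. Hence $\tau_2<n$. It follows that $(m_0,n_0)$ is admissible, that $\tau=\tau(m_0,n_0)$, and that $\lambda=\lambda(m_0,n_0)$.

Conversely, take a pair as in the statement, and let $Y$ be the module over $\mathbb{Q}$ given by \cite{D1}. By what has just been proved, its largest exponent is $\lambda(m_0,n_0)_1$. In characteristic zero we extend scalars. In characteristic $p$ the lattice $Y\cap\mathbb{Z}_{(p)}[x]$ is saturated, so its reduction embeds in $\mathcal{P}^{\leq E}$. This reduction consists of singular polynomials, and it has the same isotype because $p>N$. Different pairs have different $n_0=\tau_1+1$, and so give different modules.
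\end{proof}

\section{The Knizhnik--Zamolodchikov equations}

From now on $\K$ has characteristic $p>N$. Put $X_i=x_i^p$ and $\Z=\K[X_1,\ldots,X_N]^{S_N}$. For functions with values in an $S_N$-module let
\[
\nabla_i=\partial_i+\kappa\sum_{j\neq i}\frac{1-s_{ij}}{x_i-x_j},
\]
where the transposition $s_{ij}$ acts on the values only. A function is \emph{flat} if all $\nabla_i$ annihilate it. It is \emph{invariant} if it is fixed by the simultaneous action on variables and values.

\begin{definition}
$\mathcal{S}_\tau$ is the graded $\Z$-module of flat invariant elements of $\mathcal{P}\otimes S^\tau$.
\end{definition}

On invariant functions $\nabla_i$ agrees with $\D_i\otimes1$. Since $S^\tau$ is self-dual, $\mathcal{S}_\tau$ is the multiplicity space of $\tau$ in the singular polynomials. Concretely, the components of a nonzero element of $\mathcal{S}_\tau$ span a module of singular polynomials of isotype $\tau$, and every such module arises in this way. For $\kappa=0$ the singular polynomials are the elements of $\K[X]$.

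\begin{proposition}\label{exist}
If $\kappa\notin\mathbb{F}_p$, the singular polynomials are exactly the elements of $\Z$. If $\kappa\in\mathbb{F}_p$, then $\mathcal{S}_\tau\neq0$ for every $\tau$.
\end{proposition}

\begin{proof}
If $\kappa\neq0$ and an isotype $\tau\neq(N)$ occurs, apply \eqref{exps} to the least entry $i$ outside the first row. This gives $e_i+i\kappa=0$, so $\kappa\in\mathbb{F}_p$. The symmetric singular polynomials form $\Z$.

Now let $\kappa=-M$ with $M$ a positive integer. Felder and Veselov \cite[Theorem 1.1]{FV} proved that, in every Specht module over $\mathbb{Z}$, the system $\partial_i\psi=M\sum_{j\neq i}(1+s_{ij})\psi/(x_i-x_j)$ has a nonzero polynomial solution. Take one for the conjugate of $\tau$, twist by the sign character, divide by the largest possible power of $p$, and reduce. This gives a nonzero flat $\psi\in\mathcal{P}\otimes S^\tau$. For every $h\in\K[X]$ the sum $\sum_{w\in S_N}w(h\psi)$ lies in $\mathcal{S}_\tau$. By linear independence of field automorphisms, it is nonzero for some $h$.
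\end{proof}

For the rest of this section and the next, let
\[
\kappa=-M,\qquad 1\leq M<p,\qquad a=\lfloor NM/p\rfloor,\qquad b=N-1-a.
\]
Let $\varepsilon_1,\ldots,\varepsilon_N$ be the standard basis of $\K^N$. The module $V=\K^N/\K(1,\ldots,1)$ has isotype $(N-1,1)$. Put $\Omega(y)=\prod_j(y-X_j)$. Lagrange interpolation gives
\begin{equation}\label{lagrange}
\sum_{j=1}^N\frac{X_j^u}{\Omega'(X_j)}=h_{u-N+1}(X)\qquad(u\geq0),
\end{equation}
where $h_n$ is the complete symmetric polynomial, equal to zero for $n<0$.

\begin{definition}\label{frame}
Let $W(t)=\prod_j(t-x_j)$ and $\Phi_j(t)=W(t)^M/(t-x_j)$. Expand $\Phi(t)=\sum_j\Phi_j(t)\varepsilon_j=\sum_\nu\Phi^{(\nu)}t^\nu$, and set
\begin{align*}
\phi_l&=\Phi^{(lp-1)}\quad(1\leq l\leq a),&\phi(y)&=\sum_{l=1}^a\phi_ly^{l-1},\\
J_j&=\sum_{p\nmid\nu+1}\Phi^{(\nu)}\frac{x_j^{\nu+1}}{\nu+1},&\chi_u&=\sum_{j=1}^N\frac{X_j^uJ_j}{\Omega'(X_j)}\quad(0\leq u<b).
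\end{align*}
\end{definition}

The $\phi_l$ and $\chi_u$ are invariant, and we regard them as $V$-valued. Their degrees are
\begin{equation}\label{degs}
\deg\phi_l=NM-lp,\qquad\deg\chi_u=NM-(N-1-u)p.
\end{equation}
The same formulas make sense over $\mathbb{Z}_{(p)}$, and we use the same letters for these lifts. The $\phi_l$ are the solutions of \cite{SV}. The next lemma is an explicit form of the description of the $p$-curvature in \cite{VV}. We need the vectors $\chi_u$ in order to control the behavior on the diagonals.

\begin{lemma}\label{conn}
$\nabla_i\phi_l=0$ and $\displaystyle\nabla_i\chi_u=-\frac{x_i^{p-1}}{\Omega'(X_i)}X_i^u\phi(X_i)$.
\end{lemma}

\begin{proof}
For $j\neq i$ we have $(\Phi_i-\Phi_j)/(x_i-x_j)=\Phi_i/(t-x_j)$. Substituting this in the definition of $\nabla_i$ gives $\nabla_i\Phi=-(\partial_t\Phi_i)\varepsilon_i$, that is,
\[
\nabla_i\Phi^{(\nu)}=-(\nu+1)\Phi_i^{(\nu+1)}\varepsilon_i.
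\]
This proves the first formula. It also gives
\[
\nabla_iJ_j=\delta_{ij}\bigl(\Phi(x_j)-x_j^{p-1}\phi(X_j)\bigr)-\Phi_i(x_j)\varepsilon_i+\sum_{l=0}^a\Phi_i^{(lp)}X_j^l\varepsilon_i,
\]
with $\delta_{ij}$ the Kronecker symbol. Since $\Phi_i(x_j)=0$ for $i\neq j$, the terms $\delta_{ij}\Phi(x_j)$ and $\Phi_i(x_j)\varepsilon_i$ cancel. Multiply by $X_j^u/\Omega'(X_j)$, whose derivatives vanish, and sum over $j$. The last sum drops out by \eqref{lagrange}, because $u+l\leq N-2$.
\end{proof}

For the next two lemmas we compare with the integrals over $\mathbb{Q}$,
\begin{equation}\label{int}
I_j=\int_0^{x_j}\Phi(t)\,dt=J_j+\sum_{l=1}^a\frac{\phi_lX_j^l}{lp}.
\end{equation}
Determinants in $V$ are taken in the coordinates $v_j-v_N$, $1\leq j<N$. For $b=0$ the following determinant was studied in \cite{V}.

\begin{lemma}\label{det}
$\det(\phi_1,\ldots,\phi_a,\chi_0,\ldots,\chi_{b-1})=C\,\delta(x)^{2M-p}$ with $C\in\mathbb{F}_p^\times$.
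\end{lemma}

\begin{proof}
Write $\Phi_j-\Phi_N=W^{M-1}q_j$, where $q_j(t)=(x_j-x_N)\prod_{i\neq j,N}(t-x_i)$. The $q_j$ have degree $N-2$, so $\det(q_j(t_i))_{i,j<N}$ is $\delta(t)$ times a function of $x$. Putting $t_i=x_i$ shows that this function is $\pm\delta(x)$. For real $x_1<\cdots<x_N$ the Dixon--Anderson integral \cite{A} is
\[
\int_{x_i<t_i<x_{i+1}}|\delta(t)|\prod_{i=1}^{N-1}|W(t_i)|^{M-1}\,dt=\frac{(M-1)!^N}{(NM-1)!}\,|\delta(x)|^{2M-1}.
\]
Therefore
\[
\det(I_j-I_N)_{j<N}=\pm\det(I_{j+1}-I_j)_{j<N}=\pm\frac{(M-1)!^N}{(NM-1)!}\,\delta(x)^{2M}.
\]
The constant has $p$-adic valuation $-a$, since $NM<p^2$ and $p\nmid NM$.

For $0\leq u\leq N-2$ put
\[
L_u=\sum_{j=1}^N\frac{X_j^uI_j}{\Omega'(X_j)}=\sum_{j<N}\frac{X_j^u(I_j-I_N)}{\Omega'(X_j)}.
\]
The matrix in the last sum has determinant $\pm1/\delta(X)$. Thus $p^a\det(L_u)$ is a unit of $\mathbb{Z}_{(p)}$ times $\delta(x)^{2M}/\delta(X)$. By \eqref{lagrange} and \eqref{int}, $L_u=\chi_u$ for $u<b$, while
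\[
pL_{N-1-l}\equiv\sum_{l'=l}^a\frac{h_{l'-l}(X)}{l'}\,\phi_{l'}\pmod p,\qquad1\leq l\leq a.
\]
This system is triangular with diagonal entries $1/l$. Reduce modulo $p$ and use $\delta(X)=\delta(x)^p$.
\end{proof}

Put $y=x_1-x_2$, and let $\mathcal{O}$ be the localization of $\mathcal{P}$ at the prime ideal $(y)$.

\begin{lemma}\label{local}
There is $\rho\in\K(x)$ such that, with $\chi'_u=\chi_u+\rho X_2^u\phi(X_2)$, the following vectors form a basis of $\mathcal{O}\otimes V$:
\begin{align*}
&y^{p-2M}\phi(X_2),\ \ \phi_2,\ldots,\phi_a,\ \ \chi'_0,\ldots,\chi'_{b-1},&&\text{if }2M>p;\\
&\phi_1,\ldots,\phi_a,\ \ y^{p-2M}\chi'_0,\ \ \chi'_u-X_2^u\chi'_0\ \ (1\leq u<b),&&\text{if }2M<p.
\end{align*}
\end{lemma}

\begin{proof}
Note that $a\geq1$ in the first case and $b\geq1$ in the second. For any $\rho$, Lemma \ref{det} shows that the listed vectors have determinant $C$. So it suffices to choose $\rho$ in such a way that they lie in $\mathcal{O}\otimes V$.

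Over $\mathbb{Z}_{(p)}$ define polynomials $\gamma$ and $\Psi$ by
\[
X_1-X_2=y^p+p\gamma,\qquad\Psi=\sum_{l=1}^a\frac{X_1^l-X_2^l}{l(X_1-X_2)}\,\phi_l.
\]
Then \eqref{int} gives
\[
I_1-I_2=(J_1-J_2+\gamma\Psi)+p^{-1}y^p\Psi.
\]
The left side is divisible by $y^{2M}$, because each $\Phi_j$ lies in the ideal $(t-x_1,t-x_2)^{2M-1}$. Hence $J_1-J_2+\gamma\Psi$ is divisible by $y^\mu$, where $\mu=\min(2M,p)$. Multiplying the equation by $p$ shows that the reduction of $y^p\Psi$ is divisible by $y^{2M}$. In characteristic $p$ we have $X_1-X_2=y^p$, so $\Psi\equiv\phi(X_2)$ modulo $y^p$. Consequently, over $\K$,
\[
y^\mu\ \text{ divides }\ J_1-J_2+\gamma\phi(X_2),\qquad\text{and }\ y^{2M-p}\ \text{ divides }\ \phi(X_2)\ \text{ if }2M>p.
\]

Let $\Omega_0=\prod_{j>2}(X_2-X_j)$, a unit of $\mathcal{O}$. Only the terms $j=1,2$ of $\chi_u$ can have a pole at $y=0$, and they give $\chi_u\equiv X_2^u(J_1-J_2)/(y^p\Omega_0)$ modulo $\mathcal{O}\otimes V$. Take $\rho=\gamma/(y^p\Omega_0)$. Then $\chi'_u\equiv X_2^u\omega$ modulo $\mathcal{O}\otimes V$, where $\omega\in y^{\mu-p}\mathcal{O}\otimes V$ does not depend on $u$. In both cases all the listed vectors are regular.
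\end{proof}

\section{The hook isotypes}

Fix $k$ with $0\leq k\leq N-1$. The module $\Lambda^kV$ has isotype $(N-k,1^k)$. We will use twice the following fact: if a linear map $R$ has rank at most one, then $\Lambda^k(1+R)$ is the identity plus the derivation induced by $R$. Applied to $s_{ij}$, it shows that $\nabla_i$ satisfies the product rule for exterior products.

Let $A$ and $B$ be vector spaces over $\K$ with bases $\alpha_1,\ldots,\alpha_a$ and $\beta_0,\ldots,\beta_{b-1}$. By Lemma \ref{det}, the substitution $\alpha_l\mapsto\phi_l$, $\beta_u\mapsto\chi_u$ defines an isomorphism
\[
\Gamma:\K(x)\otimes\Lambda^k(A\oplus B)\longrightarrow\K(x)\otimes\Lambda^kV.
\]
Put $\alpha(t)=\sum_l\alpha_lt^{l-1}$. Let $\iota(t)$ be contraction with the functional $\alpha_l\mapsto0$, $\beta_u\mapsto t^u$. Then $\theta(t)=\alpha(t)\wedge\iota(t)$ is a derivation with square zero. Let
\[
\mathcal{N}=\{v\in\Lambda^k(A\oplus B):\theta(t)v=0\text{ identically in }t\}.
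\]

\begin{lemma}\label{flat}
$\Gamma(v)$ is flat if and only if $v\in\K(X)\otimes\mathcal{N}$.
\end{lemma}

\begin{proof}
Put $\Theta_i=\theta(X_i)/\Omega'(X_i)$. It commutes with $\partial_i$, and Lemma \ref{conn} gives
\[
\nabla_i\Gamma(v)=\Gamma\bigl(\partial_iv-x_i^{p-1}\Theta_iv\bigr).
\]
This proves sufficiency. If $\Gamma(v)$ is flat, then $\partial_i\Theta_iv=x_i^{p-1}\Theta_i^2v=0$. Hence
\[
0=\partial_i^pv=\partial_i^{p-1}\bigl(x_i^{p-1}\Theta_iv\bigr)=(p-1)!\,\Theta_iv.
\]
So all $\partial_iv$ vanish, and the coordinates of $v$ lie in $\K(X)$. The polynomial $\theta(t)v$ has degree less than $N$ in $t$ and vanishes at $X_1,\ldots,X_N$. It is therefore zero.
\end{proof}

Let $r-s=a-k$. Introduce variables $z=(z_1,\ldots,z_r)$ and $w=(w_1,\ldots,w_s)$. For $v\in\Lambda^{a-r}A\wedge\Lambda^sB$ define $f_v(z;w)$ by
\[
\alpha(z_1)\wedge\cdots\wedge\alpha(z_r)\wedge\iota(w_s)\cdots\iota(w_1)v=f_v(z;w)\,\alpha_1\wedge\cdots\wedge\alpha_a.
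\]
If $v$ is the basis monomial which omits $\alpha_{l_1},\ldots,\alpha_{l_r}$ and contains $\beta_{u_1},\ldots,\beta_{u_s}$, then
\begin{equation}\label{alt}
f_v=\pm\det\bigl(z_i^{l_j-1}\bigr)\det\bigl(w_i^{u_j}\bigr).
\end{equation}
Thus $v\mapsto f_v$ is an isomorphism onto the polynomials alternating in $z$ and in $w$, of degree less than $a$ in each $z_i$ and less than $b$ in each $w_j$. Write $\delta(z,w)$ for the product of the differences of all $r+s$ variables.

\begin{lemma}\label{kernel}
$\mathcal{N}$ is the direct sum of its intersections with the spaces $\Lambda^{a-r}A\wedge\Lambda^sB$. An element $v$ of such a space lies in $\mathcal{N}$ if and only if $f_v=\delta(z,w)h$, where $h$ is a polynomial symmetric in $z$ and in $w$.
\end{lemma}

\begin{proof}
The operator $\theta(t)$ lowers both $r$ and $s$ by one, which gives the first assertion. It vanishes if $rs=0$. Otherwise
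\[
f_{\theta(t)v}(z_1,\ldots,z_{r-1};w_2,\ldots,w_s)=\pm f_v(z_1,\ldots,z_{r-1},t;t,w_2,\ldots,w_s).
\]
So $v\in\mathcal{N}$ exactly when $f_v$ is divisible by every $z_i-w_j$.
\end{proof}

\begin{definition}\label{H}
For $r,s\geq0$ let $\mathcal{H}_{rs}$ be the module of polynomials $h\in\Z[z;w]$ which are symmetric in $z$ and in $w$, of degree at most $a-r-s$ in each $z_i$ and at most $b-r-s$ in each $w_j$. If $2M<p$ and $s\geq1$, we require in addition that
\begin{equation}\label{wheel}
h=0\quad\text{when}\quad w_1=X_1=X_2.
\end{equation}
This module is graded by giving each $z_i$, $w_j$ and $X_i$ degree one. For $h\in\mathcal{H}_{rs}$ let $F_h=\Gamma(v)$, where $f_v=\delta(z,w)h$.
\end{definition}

\begin{theorem}\label{hook}
The map $h\mapsto F_h$ is an isomorphism of $\Z$-modules
\[
\bigoplus_{r-s=a-k}\mathcal{H}_{rs}\longrightarrow\mathcal{S}_{(N-k,1^k)}.
\]
If $h\in\mathcal{H}_{rs}$ is homogeneous, then $F_h$ has degree $d_{rs}+p\deg h$, where
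\[
d_{rs}=kNM+p\left(\binom{r+s}{2}+r-s(N-1)-\binom{a+1}{2}\right).
\]
The rank of $\mathcal{S}_{(N-k,1^k)}$ is given by \eqref{rank}. If $2M>p$, this module is free.
\end{theorem}

\begin{proof}
The vectors $\phi_l$ and $\chi_u$ are invariant. By Lemma \ref{flat}, the flat invariant rational functions are therefore the $\Gamma(v)$ with $v\in\K(X)^{S_N}\otimes\mathcal{N}$. We decide which of them are polynomials by examining each prime divisor.

At a prime not dividing $\delta(x)$, the $\phi_l$ and $\chi_u$ are regular and have unit determinant. There $\Gamma(v)$ is regular if and only if $v$ is. By invariance, it remains to examine $y=x_1-x_2$.

Let $\Gamma'$ be defined like $\Gamma$, with $\chi'_u$ in place of $\chi_u$. On $A\oplus B$ the map $\theta(X_2)$ has rank at most one, so $\Gamma'=\Gamma\circ(1+\rho\theta(X_2))$ on $\Lambda^k$ as well. Since $\theta(X_2)v=0$, we get $\Gamma(v)=\Gamma'(v)$. Elements of $\K(X)$ have order divisible by $p$ at $y=0$, whereas $0<|2M-p|<p$. We now apply Lemma \ref{local}.

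Suppose $2M>p$. Expand $v$ in exterior monomials of $\alpha(X_2),\alpha_2,\ldots,\alpha_a$ and the $\beta_u$. This change of basis is unimodular over $\K[X]$. The function $\Gamma'(v)$ is regular exactly when the coordinates of monomials containing $\alpha(X_2)$ have order at least $p-2M$, and the others have order at least $0$. As the orders are multiples of $p$, this just says that $v$ is regular.

Suppose $2M<p$. Expand $v$ in exterior monomials of the $\alpha_l$, of $\beta_0$, and of the $\beta_u-X_2^u\beta_0$ with $u\geq1$. Now the coordinates of monomials containing $\beta_0$ must have order at least $p-2M$, and the others order at least $0$. Equivalently, $v$ is regular and the former coordinates vanish on $X_1=X_2$. The functional defining $\iota(X_2)$ is $1$ on $\beta_0$ and $0$ on the other basis vectors. So the extra condition says that $\iota(X_2)v$ vanishes on $X_1=X_2$. For each component of $v$ with $s\geq1$ this is \eqref{wheel} for $f_v$, and hence for $f_v/\delta(z,w)$.

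Together with Lemma \ref{kernel}, this proves the isomorphism. By \eqref{degs} and \eqref{alt}, a basis monomial $v$ satisfies
\[
\deg\Gamma(v)=kNM+p\left(\deg f_v+r-s(N-1)-\binom{a+1}{2}\right),
\]
which gives the degree of $F_h$. Without \eqref{wheel}, the module $\mathcal{H}_{rs}$ has a basis of products of monomial symmetric polynomials in $z$ and in $w$. There are $\binom{a-s}{r}\binom{b-r}{s}$ of these. Imposing \eqref{wheel} does not change the rank, since all multiples of $\delta(X)^2$ satisfy it.
\end{proof}

We can now count the singular polynomials in each degree. Put $Q=q^p$, and let $\qb{n}{r}$ be the Gaussian binomial coefficient in $Q$, with the conventions of \eqref{rank}.

\begin{corollary}\label{hilb}
The Hilbert series of $\mathcal{S}_{(N-k,1^k)}$ in the variable $q$ is
\[
\frac{1}{(1-Q)\cdots(1-Q^N)}\sum_{r-s=a-k}q^{d_{rs}}\qb{a-s}{r}B_{rs}.
\]
Here $B_{rs}=\qb{b-r}{s}$ if $2M>p$ or $s=0$. Otherwise, with $c=a+r+1$,
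\[
B_{rs}=Q^{s(N-1)+\binom c2-\binom s2}\sum_{t=0}^{b-r-s}(-1)^tQ^{\binom{s+c+t}{2}}\qb{N}{s+c+t}\qb{c+t-1}{t}.
\]
\end{corollary}

\begin{proof}
Condition \eqref{wheel} does not involve $z$, so the variables $z$ contribute the factor $\qb{a-s}{r}$. Only the case $2M<p$, $1\leq s\leq b-r=N-c$ needs an argument. After multiplication by $\delta(w)$, we have to count the alternating polynomials in $\Z[w]$ which satisfy \eqref{wheel} and have degree less than $N-c$ in each variable.

First allow degree less than $N$. Alternating polynomials are then elements of the exterior algebra on the polynomials of degree less than $N$ in one variable $w$. Those satisfying \eqref{wheel} form a subalgebra, because the condition is the vanishing of a contraction on $X_1=X_2$. This subalgebra contains
\[
v_l(w)=\sum_{j=1}^NX_j^l\,\frac{\Omega(w)}{w-X_j},\qquad0\leq l<N.
\]
We claim that it is the exterior algebra on $F=\bigoplus_l\Z v_l$. The argument is the one used by Solomon \cite{So} for invariant differential forms. From $v_l(X_j)=X_j^l\Omega'(X_j)$ we get
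\[
v_0\wedge\cdots\wedge v_{N-1}=\pm\delta(X)^2\;1\wedge w\wedge\cdots\wedge w^{N-1}.
\]
A symmetric polynomial vanishing on $X_1=X_2$ is divisible by $\delta(X)^2$, so the claim holds in top degree. In any other degree, expand an element in exterior monomials of the $v_l$ over the fraction field of $\Z$. Multiplying by the complementary monomials shows that each coefficient lies in $\Z$.

Next let $G=\Z^c$, and define $\varphi:F\to G$ by
\[
\varphi(v)=\Bigl(\sum_j\frac{v(X_j)X_j^u}{\Omega'(X_j)}\Bigr)_{0\leq u<c}.
\]
By \eqref{lagrange}, these functionals are a unitriangular transform of the coefficients of $w^{N-1},\ldots,w^{N-c}$. The module to be counted is therefore the kernel of the induced map $\Lambda^sF\to\Lambda^{s-1}F\otimes G$.

The matrix of $\varphi$ has entries $\sum_jX_j^{l+u}$. At a point with $e$ distinct coordinates, the multiplicities of these coordinates are nonzero in $\K$. Factoring the matrix through two Vandermonde matrices then shows that its rank is $\min(e,c)$. So the ideal of maximal minors has grade $N-c+1$, or is the unit ideal when $c=1$. Under this condition the generalized Eagon--Northcott complex
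\[
0\to P_{N-c-s}\to\cdots\to P_0\to\Lambda^sF\to\Lambda^{s-1}F\otimes G\to\cdots\to S^sG,
\]
with $P_t=\Lambda^{s+c+t}F\otimes\Lambda^cG^*\otimes(S^tG)^*$, is exact \cite[Theorem A2.10]{E}. Thus the $P_t$ resolve our kernel.

The generator $v_l$ has degree $N-1+l$. To make $\varphi$ preserve degrees, give the generator of $G$ with index $u$ the degree $N-1-u$. The generators of $P_t$ are then enumerated by
\[
Q^{s(N-1)+\binom c2+\binom{s+c+t}{2}}\qb{N}{s+c+t}\qb{c+t-1}{t}.
\]
Take the alternating sum, and divide by $Q^{\binom s2}$ to account for $\delta(w)$.
\end{proof}

\begin{example}
Take $N=10$, $p=13$ and $\kappa=-5$, so that $a=3$ and $b=6$. For $k=0,\ldots,9$ the ranks are $1,3,7,11,16,15,20,15,6,1$. The exterior products of $\phi_1,\phi_2,\phi_3$ give only $1,3,3,1$ for $k\leq3$, and nothing for larger $k$.
\end{example}

\begin{example}
Let $N=2g+1$ and $\kappa=-m/2$, with $m$ odd and $0<mN<p$. Then $M=(p+m)/2$ and $a=b=g$. For $k=2s\geq2$ the element $1\in\mathcal{H}_{g-s,s}$ gives singular polynomials of degree $smN$. This is the degree of Dunkl's module of isotype $(N-2s,1^{2s})$. In characteristic $p$ there are $s$ further nonzero summands of the same isotype.
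\end{example}

\section{Concluding remarks}

For $p>N$ the results may be summarized as follows. If $\kappa\notin\mathbb{F}_p$, the singular polynomials form the ring $\Z$. If $\kappa\in\mathbb{F}_p$, all isotypes occur. The singular polynomials with exponents less than $p/N$ are those of Dunkl's classification (Theorem \ref{small}). For $\kappa\in\mathbb{F}_p^\times$, those of hook isotype are the components of the functions $F_h$ and their sums (Theorem \ref{hook}), and Corollary \ref{hilb} counts them in each degree.

The range in Theorem \ref{small} is close to the best possible. Let $N\geq3$ and $p\geq2N$, and take $E=M=\lceil p/(N-1)\rceil$ and $\kappa=-M$. Then $E<NM-p<p$. The vector $\phi_1$ is nonzero by Lemma \ref{det}, and its components give singular polynomials of isotype $(N-1,1)$ in $\mathcal{P}^{\leq E}$. An admissible pair for this isotype and parameter has $n_0=N$ and $m_0\equiv NM\pmod p$, so $m_0>E$. Thus the conclusion of Theorem \ref{small} fails for this $E$.

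New isotypes appear for exponents of the same order of magnitude. If $N\geq4$ is even and $M=\lceil2p/N\rceil$, then $\phi_1\wedge\phi_2$ has exponents at most $2M$. Its isotype $(N-2,1,1)$ does not belong to any admissible pair.

The statement one would most like to have is a formula for the Hilbert series of $\mathcal{S}_\tau$ for every $\tau$. We have not obtained it. The proof of Theorem \ref{hook} depends on the fact that the KZ equations for a hook are an exterior power of those for $(N-1,1)$. For the remaining shapes and $\kappa\in\mathbb{F}_p^\times$, we have proved only Theorem \ref{small} and the existence statement of Proposition \ref{exist}.

\end{document}
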